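\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}

\title[Singular strata of Alexandrov spaces]{Singular strata of Alexandrov spaces with isolated essential singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Naber conjectured that the $(k,\varepsilon)$-singular set of an $n$-dimensional Alexandrov space has $k$-dimensional measure $O(\varepsilon^{1-(n-k)})$, and proposed a stronger summable estimate.
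We prove the summable estimate, in every dimension and codimension, near each point whose space of directions has radius greater than $\pi/2$.
We also prove it near each point whose tangent cone satisfies this condition away from the vertex.
The constant is uniform when unit balls exceed half of the model volume by a fixed margin.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

The singular set of an Alexandrov space can be dense, but strongly singular points are rare.
On a convex surface, for instance, the angle defects add up to at most $4\pi$.
In higher dimensions the corresponding question concerns the quantitative singular strata.

Let $X$ be an $n$-dimensional Alexandrov space with curvature $\ge-1$.
Following \cite{LN}, let $S^k_\varepsilon$ be the set of $x\in X$ such that no ball $B(x,r)$, $0<r\le1$, is $\varepsilon r$-close in the Gromov--Hausdorff distance to an $r$-ball in a metric product $\R^{k+1}\times Z$.
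The union $S^k$ of these sets consists of the points whose tangent cone does not split off $\R^{k+1}$.
Burago, Gromov and Perelman \cite{BGP} showed that $\dim S^k\le k$, and Li and Naber \cite{LN} proved that $\HH^k(S^k_\varepsilon\cap B(p,1))\le C(n,\varepsilon)$.
They conjectured that the constant has the form $C(n)\varepsilon^{1-(n-k)}$, and they stated a second, summable conjecture.
For $k\le n-2$ the latter is equivalent to $\M_k(B(p,1))\le C(n)$, where
\[\M_k(A):=\sum_{i=0}^\infty 2^{-i(n-k-1)}\,\HH^k(S^k_{2^{-i}}\cap A).\]
The case $k=n-2$ is related to integral bounds for curvature, which are studied in \cite{Pet:int}, \cite{LP}, \cite{Li1}, \cite{Li2}, \cite{JL}.
For $k\le n-3$ we know of no estimate of the conjectured order in the literature.

A point $p$ is an \textit{essential singular point} if $\rad\Sigma_p\le\pi/2$, where $\rad\Sigma=\min_y\max_z|yz|$ (see \cite{SY}).
Otherwise we call $p$ \textit{inessential}.
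Our main result is the following.

\begin{thm}\label{thm:main}
Let $0\le k\le n-2$ and $p\in X$.
Suppose that $p$ is inessential, or that the vertex is the only essential singular point of the tangent cone $T_p$.
Then $\M_k(U)<\infty$ for some neighborhood $U$ of $p$.
In particular
\[\HH^k(S^k_\varepsilon\cap U)\le C\varepsilon^{1-(n-k)}\qquad(0<\varepsilon\le1)\]
with $C$ independent of $\varepsilon$.
\end{thm}

The space is not assumed to be smoothable, and $T_p$ need not be close to Euclidean space.
For example, $\Sigma_p$ may be any closed Riemannian manifold with sectional curvature $\ge1$, however small its volume.
The constant is uniform under a volume condition.
Let $V_n$ be the volume of the unit ball in hyperbolic $n$-space.

\begin{thm}\label{thm:unif}
Let $0\le k\le n-2$ and $\sigma>0$.
If $\vol B(x,1)\ge(\frac12+\sigma)V_n$ for all $x\in B(p,1)$, then $\M_k(B(p,1))\le C(n,\sigma)$.
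\end{thm}

These theorems do not settle the conjectures of Li and Naber in full.
They do not cover non-isolated essential singular points, boundary points included, and the constants do not depend on the dimension alone.

The proof uses a map $f$ to $\R^N$ with strictly concave components such that every point maximizes $\theta\cdot f$ for some $\theta$.
Singular points are maximizers for large sets of parameters, as in Alexandrov's theory of the Monge--Amp\`ere measure.
The disjointness of these sets alone falls one power of $\varepsilon$ short.
We gain that power by averaging the defect in Toponogov's inequality over triangles drawn from probability measures proportional to $e^{\beta\theta\cdot f}$.
Up to a bounded term, this average is a divergence in $\theta$; see \eqref{eq:id}.
The averaged inequality is close to Sturm's variance inequality \cite{St}, and the identity resembles Abreu's formula \cite{Ab} in toric geometry.
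The concave functions come from Perelman's construction \cite{Per}.

The following questions remain.

\begin{prob}
Prove Theorem \ref{thm:main} at every point of every Alexandrov space.
\end{prob}

\begin{prob}
Remove the volume condition from Theorem \ref{thm:unif}.
\end{prob}

After fixing notation in Sec.\ \ref{sec:not}, we collect background and prove a linear splitting estimate in Sec.\ \ref{sec:pre}.
Sec.\ \ref{sec:est} proves the estimate wherever a map $f$ as above exists.
Such maps are constructed near inessential points in Sec.\ \ref{sec:ine} and near the remaining points in Sec.\ \ref{sec:ess}.

\section{Notation and conventions}\label{sec:not}

We fix $0\le k\le n-2$.
Shortest paths have unit speed unless stated otherwise, and second derivatives along them are taken in the distributional sense.
We identify $\Sigma_p$ with the set of unit vectors in $T_p$.
For a chosen shortest path from $z$ to $x$, the vector $\log_zx\in T_z$ has its direction and its length.
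The Lebesgue measure of $\Theta\subset\R^N$ is $|\Theta|$.
The letters $c$ and $C$ stand for positive constants whose dependence is specified in each section.

Our functions are built from the distances to finitely many points, called \textit{sources}.
A point is \textit{generic} if it is joined to each source by exactly one shortest path.
It is \textit{good} if it is generic and its tangent cone is $\R^n$.
At a good point all these functions have linear differentials.

\section{Preliminaries}\label{sec:pre}

We use the basic theory from \cite{BGP} and the following results.

\begin{enumerate}
\item[(P1)] Almost every point has tangent cone $\R^n$, and almost every point is joined to a given point by a unique shortest path \cite{OS}.
So good points are dense.
Since $\HH^k$ is $\sigma$-finite on $S^k$ \cite{LN}, Fubini's theorem shows that for almost every choice of sources, $\HH^k$-almost every point of $S^k$ is generic.
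(Compare the use of \cite{OS} in \cite{F}.)
\item[(P2)] An Alexandrov space with curvature $\ge1$ and radius $>\pi/2$ is homeomorphic to a sphere \cite{GP}.
\item[(P3)] If pointed Alexandrov spaces converge without collapsing, then on any bounded set the approximations are eventually close to open embeddings into the limit. This is Perelman's stability theorem; see \cite{Ka}.
\item[(P4)] In an Alexandrov space without boundary, every direction is the initial direction of a unit-speed quasigeodesic defined on $[0,\infty)$.
Concave functions are concave along it \cite{Pet:sem}.
\end{enumerate}

We also need two classical facts about a compact convex set $\Theta\subset\R^N$.
First, $|\Theta-\Theta|\le C(N)|\Theta|$.
Second, if $\ell$ is affine and nonnegative on $\Theta$, then its value at the centroid is at least $\max_\Theta\ell/(N+1)$.
Let $\Theta^\circ$ be the image of $\Theta$ under the homothety of ratio $1/2$ about the centroid.
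Then
\begin{equation}\label{eq:cen}
\min_{\Theta^\circ}\ell\ge\frac{\max_\Theta\ell}{2N+2}.
\end{equation}

The first lemma transfers inequalities from good points to shortest paths.

\begin{lem}\label{lem:good}
Let $g_1,\dots,g_N$ be nonnegative combinations of distance functions from the sources.
Suppose they are all differentiable along a shortest path $\gamma$ at an interior point $\gamma(t)$ which is not a source.
Then there are good points $x_j\to\gamma(t)$ and unit vectors $v_j\in T_{x_j}$ with $d_{x_j}g_i(v_j)\to(g_i\circ\gamma)'(t)$ for all $i$.
\end{lem}

\begin{proof}
Let $v^\pm$ be directions from a good point $x$ to $\gamma(t\pm s)$.
Let $x\to\gamma(t)$ and then $s\to0$.
Angle comparison gives $v^++v^-\to0$, and semiconcavity gives $d_xg_i(v^\pm)\ge\pm(g_i\circ\gamma)'(t)-o(1)$.
Since $d_xg_i$ is linear, $v^+$ is as required.
\end{proof}

In the next lemma it is important that the error is linear in $\delta$.

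\begin{lem}\label{lem:split}
Let $K$ be a finite-dimensional nonnegatively curved cone without boundary, containing unit vectors $y,y'$ at angle $\ge\pi-\delta$.
Then the unit ball about the vertex of $\R^k\times K$ is $C\delta$-close to a unit ball in some $\R^{k+1}\times Z$, where $C$ is universal.
\end{lem}

\begin{proof}
We may assume $\delta<1/10$.
The functions $u=\langle y,\cdot\rangle$ and $u'=\langle y',\cdot\rangle$ are convex, and $|u+u'|\le\delta|\cdot|$.
By (P4), $d(u+u')\le\delta$ on all unit tangent vectors.
Thus $u+u'$ is $\delta$-Lipschitz, and the slope of $u$ along any shortest path varies by at most $2\delta$.

Since $-u$ is a Busemann function, every point is the origin of a \textit{$u$-ray}, that is, a ray on which $u$ increases at unit speed.
The same holds for $u'$.
If $\xi,\xi'$ are the directions of such rays at $x$, then $\langle\xi,\cdot\rangle\le d_xu$ and $\langle\xi',\cdot\rangle\le d_xu'$.
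Hence
\[\langle\xi,v\rangle+\langle\xi',v\rangle\le\delta|v|\qquad(v\in T_x).\]
Suppose $x$ is an interior point of one of the two rays, so that $T_x$ splits along it.
Test this inequality on the direction of that ray and on the orthogonal component of the other direction.
We find that
\begin{equation}\label{eq:back}
\text{the other direction is within angle $2\delta$ of the backward direction.}
\end{equation}
In particular $|d_xu(v)-\langle\xi,v\rangle|\le3\delta|v|$ at interior points of $u$-rays.

Let $\alpha,\tilde\alpha$ be $u$-rays parametrized by the value of $u$, and put $d(s,t)=|\alpha(s)\tilde\alpha(t)|$.
By the first variation formula and the estimates above, both partial derivatives of $d^2-(s-t)^2$ are $O(\delta d)$.
Move the lower point up to the level of the other one, and then move both up to the level $1$.
For $-2\le s\le t\le1$ and $d(s,t)\le4$ this gives
\[d(s,t)^2=(s-t)^2+d(t,t)^2+O(\delta\,d(s,t)^2),\qquad d(t,t)=d(1,1)+O(\delta).\]
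Let $Z=\{u=1\}$ with the restricted metric, and let $\pi(x)\in Z$ be reached from $x\in\{u\le1\}$ along a $u$-ray.
We have shown that $\Psi=(u,\pi)$ distorts distances by at most $C\delta$ on $B(o,2)\cap\{u\le1\}$, where $o$ is the vertex.

Given $(t,z)\in[-1,1]\times Z$, follow a $u'$-ray from $z$ for time $1-t$ to a point $x$.
Then $u(x)=t+O(\delta)$, and $|\pi(x)z|\le C\delta$ by \eqref{eq:back} and hinge comparison.
So $\Psi$ is $C\delta$-dense in the unit ball about $\Psi(o)$.
Multiply $\Psi$ by the identity of $\R^k$ and precompose with the dilation by $1-C\delta$.
This is the required approximation.
\end{proof}

\section{The estimate on a frame}\label{sec:est}

Let $\Omega\subset X$ be compact, connected and locally convex, with dense interior.
We give $\Omega$ its length metric.
This agrees locally with the metric of $X$, so $\Omega$ has curvature $\ge-1$ by the globalization theorem.
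In this section good and generic points are taken in $\Int\Omega$.

\begin{dfn}\label{dfn:frame}
A map $f=(f_1,\dots,f_N):\Omega\to\R^N$ is a \textit{frame} with constant $L\ge1$ if the following hold.
\begin{enumerate}
\item[(F1)] Each $f_i$ is $L$-Lipschitz, and $f_i''\le-1/L$ along shortest paths of $\Omega$.
\item[(F2)] $\min_id_zf_i(v)\le-|v|/L$ for every good point $z$ and every $v\in T_z$.
\item[(F3)] Each $f_i$ is a smooth function of the distances in $X$ to finitely many sources outside $\Omega$. On $\Omega$ its partial derivatives are nonnegative and have sum at most $L$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:frame}
Let $f$ be a frame on $\Omega$, and suppose that $\HH^k$-almost every point of $S^k\cap\Int\Omega$ is generic.
Then $\M_k(\Int\Omega)\le C(n,N,L)$.
\end{thm}

Constants in this section depend only on $n$, $N$ and $L$.
By (F1), the diameter of $\Omega$ is at most $C$.
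By (F2), concavity and the density of good points,
\begin{equation}\label{eq:bil}
|f(x)-f(y)|\ge|xy|/L\qquad(x,y\in\Omega).
\end{equation}
At a good point $z$, the convex hull of the gradients $\nabla f_i$ contains the ball of radius $1/L$ about $0$.
In particular it contains $-(NL^2)^{-1}\sum\nabla f_i$.
So, with $A=8NL^2+4$, we can choose
\[\theta(z)\in[4,A-4]^N\quad\text{with}\quad\theta(z)\cdot d_zf=0.\]
Put $Q=[1,A]^N$ and $Q_0=[3,A-3]^N$.

Fix $\beta\ge1$ and put $r=\beta^{-1/2}$.
For $x\in\Omega$ and $\theta\in Q$ define
\[\phi_x(\theta)=\beta\Bigl(\max_\Omega\theta\cdot f-\theta\cdot f(x)\Bigr),\qquad\Theta_x=\{\phi_x\le3\},\qquad V(x)=|\Theta_x|.\]
Each $\phi_x$ is convex and nonnegative, and each difference $\phi_x-\phi_y$ is linear.
If $z$ is good, then $\phi_z(\theta(z))=0$.
By density every $\phi_x$ vanishes somewhere in $Q_0$.
Hence $V(x)>0$ and
\begin{equation}\label{eq:dil}
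|\{\phi_x\le3t\}|\le t^NV(x)\qquad(t\ge1).
\end{equation}

For each good $z$ and each $x\in\Omega$ fix a shortest path from $z$ to $x$.
Define
\begin{gather*}
b(z,x)=d_zf(\log_zx)-f(x)+f(z)\in\R^N,\\
e(z;x,y)=|\log_zx-\log_zy|^2-|xy|^2.
\end{gather*}
By (F1), every entry of $b(z,x)$ is at least $|zx|^2/2L$.
Hinge comparison gives $e\ge-C(|zx|+|zy|)^4$, and therefore
\begin{equation}\label{eq:top}
e(z;x,y)+C|b(z,x)|^2+C|b(z,y)|^2\ge0.
\end{equation}

\subsection{An upper bound for the defects}

\begin{prop}\label{prop:sum}
Let $P\subset\Omega$ be $r$-separated.
Suppose that for each $p\in P$ we are given good points $z_p,x_p,y_p\in B(p,r/3)$ with $e(z_p;x_p,y_p)\ge0$.
Suppose that each of these three points $x$ satisfies
\begin{equation}\label{eq:comp}
\phi_x\le2\phi_p+C_0,\qquad\phi_p\le2\phi_x+C_0\qquad\text{on }Q.
\end{equation}
Then $\sum_{p\in P}V(p)\,\beta^2e(z_p;x_p,y_p)\le C$, where $C$ may also depend on $C_0$.
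\end{prop}

The proof uses a probability measure for each $\theta$.
We need $\beta b$ to be bounded in $L^2$, and to arrange this we place the mass at points that are central among the near-maximizers of $\theta\cdot f$.

\begin{lem}\label{lem:cent}
There is a Borel map $q$ from $Q$ to a finite set of good points such that $\theta\in\Theta_{q(\theta)}$ and
\begin{equation}\label{eq:q}
\phi_x\le C(1+\phi_x(\theta))(1+\phi_{q(\theta)})\quad\text{on }Q
\end{equation}
for all $x\in\Omega$ and $\theta\in Q$.
Moreover, if $\theta\in\Theta_x^\circ$, then $\phi_{q(\theta)}\le C$ on $\Theta_x$ and $cV(x)\le V(q(\theta))\le CV(x)$.
\end{lem}

\begin{proof}
Fix $\theta$.
Let $m$ divide a shortest path from $x$ to $y$ in the ratio $s:(1-s)$, and put $M=(1-s)\phi_x(\theta)+s\phi_y(\theta)$.
The vector $D=f(m)-(1-s)f(x)-sf(y)$ has nonnegative entries, and $\beta\theta\cdot D=M-\phi_m(\theta)$.
Also $\theta'\cdot D\le A\,\theta\cdot D$ for $\theta'\in Q$.
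Hence
\begin{equation}\label{eq:mid}
\phi_m(\theta)\le M,\qquad(1-s)\phi_x+s\phi_y\le\phi_m+AM\quad\text{on }Q.
\end{equation}

Let $S=\{x:\phi_x(\theta)\le1\}$.
Choose $z_0,\dots,z_l\in S$, $l\le N$, whose images span a simplex of maximal volume in the affine hull of $f(S)$.
The barycentric coordinates of any point of $f(S)$ have absolute value at most $1$.
Thus $\phi_x\le\sum\phi_{z_j}$ for $x\in S$.
Put $q_0=z_0$, and let $q_j$ be a midpoint of $q_{j-1}$ and $z_j$.
By \eqref{eq:mid}, $q_l\in S$ and $\sum\phi_{z_j}\le C(1+\phi_{q_l})$.

For arbitrary $x$, put $t=1+\phi_x(\theta)$.
Apply \eqref{eq:mid} with $s=1/t$ to a shortest path from the maximizer of $\theta\cdot f$ to $x$.
This gives $m\in S$ with $\phi_x\le t(\phi_m+A)$.
So \eqref{eq:q} holds with $q_l$ in place of $q(\theta)$.
A good point sufficiently close to $q_l$ works for all parameters near $\theta$, with a larger $C$.
Compactness of $Q$ now yields the map $q$.

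Let $\theta\in\Theta_x^\circ$ and $q=q(\theta)$.
By \eqref{eq:q}, $\phi_x\le C$ on $\Theta_q$.
The affine function $\phi_q-\phi_x+3$ is nonnegative on $\Theta_x$ and at most $6$ at $\theta$.
By \eqref{eq:cen}, $\phi_q\le C$ on $\Theta_x$.
The volumes are then comparable by \eqref{eq:dil}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Let $Y$ be the set of all the points $z_p,x_p,y_p$, and let $s=N+2$.
Define a finitely supported measure $m$ and probability measures $\mu_\theta$ by
\begin{gather*}
m=\int_QV(q(\theta'))^{-s-1}\delta_{q(\theta')}\,d\theta'+\sum_{x\in Y}V(x)^{-s}\delta_x,\\
\mu_\theta(x)=Z(\theta)^{-1}e^{-\phi_x(\theta)}m(x).
\end{gather*}
Thus $\mu_\theta$ is the normalization of $e^{\beta\theta\cdot f}m$.
Let $\E$ denote expectation over independent points $z,x,y$ with law $\mu_\theta$.

\textit{Step 1.}
We show that for all $\theta\in Q$,
\begin{equation}\label{eq:mom}
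Z(\theta)\le CV(q(\theta))^{-s},\qquad\beta^2\,\E|b(z,x)|^2\le C.
\end{equation}
Fix $\theta$ and write $\Theta=\Theta_{q(\theta)}$, $V=|\Theta|$.
For $\theta'\in\Theta^\circ$, Lemma \ref{lem:cent} gives $\phi_{q(\theta')}(\theta)\le C$ and $V(q(\theta'))\le CV$.
Hence
\begin{equation}\label{eq:Z}
Z(\theta)\ge cV^{-s}.
\end{equation}

Let $\|\cdot\|$ be the norm with unit ball $\Theta-\Theta$, and put
\[t_x=1+\phi_x(\theta),\qquad R_x=1+\max_{\theta'\in\Theta_x}\|\theta'-\theta\|.\]
By \eqref{eq:q}, the convex set $\{\phi_x\le Ct_x\}$ contains $\Theta\cup\Theta_x$.
It therefore contains a segment from $\theta$ of norm $R_x-1$, and hence at least $cR_x$ disjoint translates of $\frac12\Theta$.
By \eqref{eq:dil},
\begin{equation}\label{eq:V}
V(x)\ge cR_xt_x^{-N}V.
\end{equation}

If $z$ is good, the linear function $\phi_x-\phi_z$ has absolute value at most $C(t_x+t_z)$ on $\Theta$.
Its value at $\theta(z)\in\Theta_z$ is $\beta\theta(z)\cdot b(z,x)$.
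Since $b$ has nonnegative entries,
\begin{equation}\label{eq:b}
\beta|b(z,x)|\le Ct_xt_zR_z.
\end{equation}
In view of \eqref{eq:Z} and \eqref{eq:b}, both parts of \eqref{eq:mom} follow from
\[\int t_x^2R_x^2e^{-t_x}\,dm(x)\le CV^{-s}.\]
We have $R_{q(\theta')}\ge1+\|\theta'-\theta\|$.
So by \eqref{eq:V} the first part of $m$ contributes at most
\[CV^{-s-1}\int_{\R^N}(1+\|\theta'-\theta\|)^{-N-1}d\theta'\le CV^{-s-1}|\Theta-\Theta|\le CV^{-s}.\]
Again by \eqref{eq:V}, the second part contributes at most $CV^{-s}\sum_{x\in Y}e^{-t_x/2}$.
If $x_\theta$ maximizes $\theta\cdot f$, then $t_x\ge c|xx_\theta|^2/r^2$ by (F1).
For $\lambda\ge1$ the ball $B(x_\theta,\lambda r)$ contains at most $C\lambda^n$ points of $Y$, by the Bishop--Gromov inequality.
So the sum is bounded, and \eqref{eq:mom} follows.

\textit{Step 2.}
For good $z$ put $J=d_zf$ and $G_z=J(J^TJ)^{-2}J^T$.
This is a bilinear form on $\R^N$ of norm at most $L^2$, and $G_z(Jv,Jv')=\langle v,v'\rangle$.
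Write $\tilde f=f-\E f$, $b=b(z,x)$, and let $\bar b(z)$ be the mean of $b(z,x)$ over $x$.
Then $J\log_zx=\tilde f(x)-\tilde f(z)+b$, and its mean over $x$ is $\bar b(z)-\tilde f(z)$.
Since $\E|xy|^2=\E|zx|^2$, we obtain
\begin{align*}
\E e&=\E|\log_zx|^2-2\,\E\Bigl|\int\log_zx\,d\mu_\theta(x)\Bigr|^2\\
&=\E\bigl[G_z(\tilde f(x),\tilde f(x))-G_z(\tilde f(z),\tilde f(z))\bigr]+2\,\E\,G_z(\tilde f(x)+\tilde f(z),b)\\
&\qquad+\E\bigl[G_z(b,b)-2G_z(\bar b,\bar b)\bigr].
\end{align*}
The functions $G_z$ and $b$ do not depend on $\theta$.
The derivatives of $\mu_\theta$ with respect to $\theta$ are
\[\partial_i\mu_\theta=\beta\tilde f_i\,\mu_\theta,\qquad\partial_i\partial_j\mu_\theta=\beta^2\bigl(\tilde f_i\tilde f_j-\E[\tilde f_i\tilde f_j]\bigr)\mu_\theta.\]
Consequently
\begin{equation}\label{eq:id}
\begin{split}
\beta^2\,\E e=&-\sum_{i,j}\partial_i\partial_j\,\E[(G_z)_{ij}]+2\sum_{i,j}\partial_i\,\E[(G_z)_{ij}\,\beta b_j]\\
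&+\beta^2\,\E\bigl[G_z(b,b)-2G_z(\bar b,\bar b)\bigr].
\end{split}
\end{equation}

Every $\Theta_p$ meets $Q_0$.
Applying \eqref{eq:cen} to the distances from the faces of $Q$, we see that $\Theta_p^\circ$ is at distance $\ge c$ from $\partial Q$.
Take a smooth $\chi\ge0$, supported in the interior of $Q$ and with $C^2$-norm at most $C$, which equals $1$ on all the sets $\Theta_p^\circ$.
Integrating \eqref{eq:id} by parts and using \eqref{eq:mom}, we get
\begin{equation}\label{eq:int}
\int_Q\chi\,\beta^2\,\E e\,d\theta\le C.
\end{equation}

\textit{Step 3.}
Let $\theta\in\Theta_p^\circ$ and $x\in\{z_p,x_p,y_p\}$.
By \eqref{eq:comp}, \eqref{eq:dil} and Lemma \ref{lem:cent}, we have $\phi_x(\theta)\le C$ and $V(x)\le CV(p)\le CV(q(\theta))$.
So $\mu_\theta(x)\ge c$ by \eqref{eq:mom}.
Different $p$ give different triples, so \eqref{eq:top} and \eqref{eq:mom} imply
\[\beta^2\,\E e+C\ge c\sum_{p:\ \theta\in\Theta_p^\circ}\beta^2e(z_p;x_p,y_p).\]
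Multiply by $\chi$ and integrate.
Since $|\Theta_p^\circ|=2^{-N}V(p)$, the proposition follows from \eqref{eq:int}.
\end{proof}

\subsection{The contribution of a singular point}

Let $p\in S^k\setminus S^{k-1}$ be generic, where $S^{-1}=\emptyset$.
Write $T_p=\R^k\times K$, where the cone $K$ contains no line.
For $y\in\Sigma_p$ put $\omega(y)=\pi-\max_{z\in\Sigma_p}|yz|$, and define
\[\delta(p)=\min_{y\in\Sigma_p\cap K}\omega(y)>0,\qquad w=\max_{y\in\Sigma_p}\omega(y).\]

\begin{lem}\label{lem:loc}
The point $p$ is inessential.
For all $\beta\ge\beta(p)$ we have
\begin{equation}\label{eq:loc1}
V(p)\ge c\,w\,\delta(p)^{n-k-1}r^k,
\end{equation}
and there are good points $z_p,x_p,y_p\in B(p,r/3)$ which satisfy \eqref{eq:comp} with $C_0=C$ and
\begin{equation}\label{eq:loc2}
\beta^2e(z_p;x_p,y_p)\ge c/w.
\end{equation}
\end{lem}

\begin{proof}
Put $\bar f=d_pf$ and $\delta=\delta(p)$.
The map $\bar f$ satisfies \eqref{eq:bil} on $T_p$.
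Since $p$ is generic, (F3) gives
\begin{equation}\label{eq:df}
\bar f_i=-\sum_ja_{ij}\langle\xi_j,\cdot\rangle,\qquad\xi_j\in\Sigma_p,\quad a_{ij}\ge0,\quad\sum_ja_{ij}\le L.
\end{equation}
In particular each $\bar f_i$ is concave.
Let
\[\Delta=\{\theta\in Q_0:\theta\cdot\bar f\le0\text{ on }T_p\}.\]
This convex set consists of the $\theta\in Q_0$ for which $p$ maximizes $\theta\cdot f$.

\textit{Step 1.}
For each $y\in\Sigma_p$ there is a linear subspace $W_y\perp\bar f(y)$ of dimension $N-n$ and a unit disk in $W_y$ which lies in $\Delta$.
We denote its center by $\theta_y$.

To see this, take good points $z_j\to p$ approaching in the direction $y$.
Consider the unit disks about $\theta(z_j)$ in the subspaces $\{\theta:\theta\cdot d_{z_j}f=0\}$.
For $\theta$ in the $j$-th disk, $z_j$ maximizes $\theta\cdot f$, and in particular $\theta\cdot(f(z_j)-f(p))\ge0$.
So every $\theta$ in a limit disk lies in $\Delta$ and satisfies $\theta\cdot\bar f(y)\ge0$.
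Hence $\theta\cdot\bar f(y)=0$, as required.

Since $\theta_y\cdot\bar f(y)=0$ and $|\bar f(y)|\ge1/L$, some $\bar f_i(y)$ is at least $c$.
By \eqref{eq:df}, some $\langle\xi_j,y\rangle$ is at most $-c$.
Thus $w\le\pi/2-c$, and $p$ is inessential.

\textit{Step 2.}
Let $\omega(y)>0$, let $z$ be a farthest point from $y$ in $\Sigma_p$, and put $t=|yz|$.
We claim that there are shortest paths $\gamma_1,\gamma_2$ from $z$ to $y$ making an angle $\alpha\ge c$ at $z$, and that
\begin{equation}\label{eq:kink}
\theta_z\cdot\bar f(y)\le-c\,\omega(y).
\end{equation}

Take any $\gamma_1$, put $m=\gamma_1(\pi/2)$, and choose $m'$ with $|mm'|\ge\pi/2+c$.
Since $|zm|=\pi/2$, the spherical comparison angle at $z$ between $m$ and $m'$ is at least $\pi/2+c$.
As $z$ maximizes the distance from $y$, some shortest path $\gamma_2$ from $z$ to $y$ makes an angle $\le\pi/2$ with the direction to $m'$.
Hence $\alpha\ge c$.

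Let $\sigma_1,\sigma_2:[0,1]\to T_p$ be the segments from $z$ to $y$ lying over $\gamma_1,\gamma_2$.
The vectors $b_j=(\bar f\circ\sigma_j)'(0)-\bar f(y)+\bar f(z)$ have nonnegative entries.
The function $\theta_z\cdot\bar f$ attains its maximum $0$ at $z$, so $\theta_z\cdot b_j\le-\theta_z\cdot\bar f(y)$.
On the other hand, \eqref{eq:bil} gives
\[|b_1-b_2|\ge\tfrac2L\sin t\,\sin\tfrac\alpha2\ge c\,\omega(y).\]
This proves \eqref{eq:kink}.

\textit{Step 3.}
We prove \eqref{eq:loc1}.
By \eqref{eq:df}, $\bar f(u,y)=\bar f(u,0)+\bar f(0,y)$ on $\R^k\times K$, and the first term is linear and injective in $u$.
So $\Delta$ lies in the subspace $W=\bar f(\R^k)^\perp$, of dimension $N-k$.
The set $\Theta_p$ contains the following three sets.

First, let $\theta^*$ be the centroid of $\Delta$.
By \eqref{eq:kink} and the centroid inequality, $\theta^*\cdot\bar f(y)\le-c\delta$ for all unit $y\in K$.
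Hence $\phi_p$ vanishes on the ball of radius $c\delta$ about $\theta^*$ in $W$.

Second, $\theta^*\cdot(f(x)-f(p))\le-c|px|^2$ by (F1).
Thus $\phi_p(\theta^*+\kappa)\le C\beta|\kappa|^2$ for $|\kappa|\le1$, and $\Theta_p$ contains the ball of radius $cr$ about $\theta^*$ in $\R^N$.

Third, choose $y$ with $\omega(y)=w$, and $z$ as in Step 2.
By \eqref{eq:kink}, $\theta_z$ is at distance $\ge cw$ from $W_y$.
So $\Delta$ contains a pyramid of dimension $N-n+1$ and volume $\ge cw$.

The Minkowski average of these three sets lies in $\Theta_p$ and has volume at least $cw\delta^{n-k-1}r^k$.

\textit{Step 4.}
Keep $y,z$ from the third part of Step 3, so that $t=\pi-w$.
Put $y_1=\gamma_1(\pi/2)$ and $y_2=\gamma_2(s)$ with $s<t$.
The segments in $T_p$ from $z$ to $y_1$ and to $y_2$ are unique, and
\[|\log_zy_1-\log_zy_2|^2=2-2\sin s\cos\alpha.\]
As $s\to t$, the squared distance in $T_p$ from $y_1$ to $y_2$ tends to $2-2\sin t$.
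So for $s$ close to $t$ the difference of these two quantities is at least $\sin t\,(1-\cos\alpha)\ge cw$.

Put $\rho=1/(\beta w)$.
For $v\in T_p$ choose good points $v^\rho$ which converge to $v$ in $\rho^{-1}X$ as $\beta\to\infty$.
Let $(z_p,x_p,y_p)=(z^\rho,y_1^\rho,y_2^\rho)$.
These points lie in $B(p,r/3)$ for large $\beta$.
By the uniqueness of the limit segments and the lower semicontinuity of angles, $e(z_p;x_p,y_p)\ge cw\rho^2$ for large $\beta$.
This is \eqref{eq:loc2}.

Finally let $v\in\{z,y_1,y_2\}$, and choose $v'\in\Sigma_p$ with $|vv'|\ge\pi-w$.
For every $\xi\in\Sigma_p$ the sum $|\xi v|+|\xi v'|$ differs from $\pi$ by at most $w$.
So $|\bar f(v)+\bar f(v')|\le Cw$ by \eqref{eq:df}.
Also $\bar f(2v)=2\bar f(v)$.
For large $\beta$ it follows that
\[\phi_{v^\rho}+\phi_{(v')^\rho}\le2\phi_p+C,\qquad\phi_p+\phi_{(2v)^\rho}\le2\phi_{v^\rho}+C.\]
All these functions are nonnegative, so \eqref{eq:comp} holds.
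\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frame}]
Fix $\beta_0$ and an integer $I$.
For $0\le i\le I$ let $A_i$ be the set of generic $p\in S^k\setminus S^{k-1}$ with $\delta(p)\ge2^{-i}$ and $\beta(p)\le\beta_0$.
Given $\beta\ge\beta_0$, choose successively maximal $r$-separated subsets $P_i\subset A_i$ with $P_0\subset P_1\subset\dots\subset P_I$.
By Proposition \ref{prop:sum} and Lemma \ref{lem:loc},
\[\sum_{i=0}^I2^{-i(n-k-1)}\,\#P_i\,r^k\le C\sum_{p\in P_I}\delta(p)^{n-k-1}r^k\le C.\]
Here we summed a geometric series, using $n-k-1\ge1$.
Letting $\beta\to\infty$ gives $\sum_i2^{-i(n-k-1)}\HH^k(A_i)\le C$.
Now let $\beta_0\to\infty$ and $I\to\infty$.
The outer measure $\HH^k$ is continuous along increasing unions, so the same bound holds without the restriction on $\beta(p)$.

At the points considered, $K$ has no boundary by (P2), and it contains two unit vectors at angle $\pi-\delta(p)$.
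By Lemma \ref{lem:split}, such a point can lie in $S^k_\varepsilon$ only if $\delta(p)\ge c\varepsilon$.
The remaining points of $S^k\cap\Int\Omega$ are nongeneric or lie in $S^{k-1}$, and so form an $\HH^k$-null set.
This proves the theorem.
\end{proof}

\section{Inessential points}\label{sec:ine}

Constants may now depend on the point and on the chosen functions.
The degree argument below is related to the study of farthest points in \cite{GP}.

\begin{lem}\label{lem:ex}
Let $p\in X$ be inessential, and put $\tau=|\cos\rad\Sigma_p|/10$.
Let $(X_j,p_j)\to(X,p)$, where all the spaces have dimension $n$ and curvature $\ge-1$.
Suppose that functions $g_1,\dots,g_N$ vanishing at $p_j$ are given on balls of a fixed radius about $p_j$.
Assume that, up to additive constants, they are fixed nonnegative combinations of distance functions whose sources stay a definite distance from these balls.
Assume also that they converge to functions $\bar g_i$, and that
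\begin{enumerate}
\item[(a)] $\sum_idg_i(v)^2\ge c_0>0$ for all unit vectors $v$ at good points;
\item[(b)] for each $\xi\in\Sigma_p$ there is $i$ with $|d_p\bar g_i+\langle\xi,\cdot\rangle|<\tau$ on $\Sigma_p$.
\end{enumerate}
Then there are $\rho,\eta,\Lambda,L>0$ such that, for large $j$,
\[f_i=g_i+\eta\sum_lg_l-\Lambda\sum_lg_l^2\]
is a frame with constant $L$ on a domain containing $B(p_j,\rho)$.
On this domain $2\Lambda|g_l|\le\eta$.
\end{lem}

\begin{proof}
Where $2\Lambda|g_l|\le\eta$ for all $l$, we have $df_i=dg_i+\sum(\eta-2\Lambda g_l)dg_l$ with coefficients in $[0,2\eta]$.
Choose $\eta$ so small that $|df(v)|\ge\sqrt{c_0}/2$ in (a), and that (b) holds for the limits $\bar f_i$ with $2\tau$ in place of $\tau$.
By Lemma \ref{lem:good}, $f_i''\le C-2\Lambda c_0$.
Choose $\Lambda$ so that this is at most $-1$.
Then (F1) and (F3) hold on a smaller ball of fixed radius.

Put $h=\min_if_i$.
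Its limit is concave, with differential $\le-1/2$ on $\Sigma_p$ by (b).
So for each small $t$ and large $j$, the set $\Omega_t=\{h\ge-t\}$ in this ball is compact and convex, has dense interior, and satisfies $B(p_j,ct)\subset\Omega_t\subset B(p_j,3t)$.
It remains to verify (F2) on a smaller set of the same form.

Let $D$ be the closed unit ball in $T_p$.
By (P2), the pair $(T_p,D)$ is homeomorphic to $\R^n$ with its unit ball.
Use a partition of unity on $\Sigma_p$, extend it over $D$, and add a small constant.
This gives a continuous map $\psi:D\to[c,2]^N$ such that
\begin{equation}\label{eq:psi}
|\psi(\xi)\cdot d_p\bar f+\langle\xi,\cdot\rangle|<3\tau\quad\text{on }\Sigma_p\qquad(\xi\in\Sigma_p).
\end{equation}
Let $\Psi(v)$ be the maximizer of $\psi(v)\cdot f$ on $\Omega_t$.
By strict concavity $\Psi:D\to\Omega_t$ is well defined and continuous.

By (P3), for small $t$ and large $j$ there is an open embedding $\Phi:B(p_j,10t)\to T_p$ with the following property.
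The functions $f/t$ and $|p_j\cdot|/t$ are as close as we wish to $d_p\bar f\circ\Phi$ and $|\Phi|$.

Let $\xi\in\Sigma_p$.
Some $\xi'\in\Sigma_p$ has $\langle\xi,\xi'\rangle\le-10\tau$.
By \eqref{eq:psi}, the maximum of $\psi(\xi)\cdot f$ on $\Omega_t$ is therefore at least $ct$.
But $\psi(\xi)\cdot d_p\bar f$ is nonpositive on the ray through $\xi$.
So $\Phi\Psi(\xi)$ is at distance $\ge c$ from this ray, vertex included.
Hence the radial projection of $\Phi\Psi|_{\Sigma_p}$ is a self-map of a sphere without fixed points, and it has degree $\pm1$.
It follows that $\Phi\Psi(D)$ contains the ball of radius $c$ about the vertex.
Since $\Phi$ is injective, $\Psi(D)\supset B(p_j,ct)$ for a smaller $c$.

Fix such a $t$.
Every good $x\in B(p_j,ct)$ is then an interior maximizer, so $\psi\cdot d_xf=0$ for some $\psi\in[c,2]^N$.
Together with $|d_xf(v)|\ge\sqrt{c_0}/2$ for unit $v$, this gives (F2) with a constant independent of $j$.
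Finally choose $t'$ so that $\Omega_{t'}\subset B(p_j,ct)$ for large $j$.
\end{proof}

Condition (a) is supplied by Perelman's counting argument \cite{Per}.
For any point $p$ and small $\nu>0$, choose a maximal $\nu$-separated set among the directions of shortest paths from $p$.
It has at least $c\nu^{1-n}$ elements $\xi_i$.
Choose interior points $a_i$ of these paths so that all comparison angles $\tilde\angle a_ipa_l$ exceed $\nu/2$.
These inequalities persist when $p$ and the $a_i$ are moved slightly, or lifted to a nearby space.
On the other hand, the $\nu$-neighborhood of an equator in $S^{n-1}$ contains at most $C\nu^{2-n}$ points which are $\nu/2$-separated.
So for small $\nu$,
\begin{equation}\label{eq:net}
\max_i\bigl|d|a_i\cdot|(v)\bigr|\ge\sin\nu
\end{equation}
for all unit vectors $v$ at good points near $p$ or its lifts.

\begin{proof}[Proof of Theorem \ref{thm:main} for inessential $p$, and of Theorem \ref{thm:unif}]
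Let $p$ be inessential and $(X_j,p_j)\to(X,p)$ as in Lemma \ref{lem:ex}.
Take $a_i$ as above, with $\nu<\tau/2$.
By (P1), choose lifts $a_i^j\to a_i$ such that $\HH^k$-almost every point of $S^k(X_j)$ is generic.
The functions $|a_i^j\cdot|-|a_i^jp_j|$ satisfy (a) and (b).
By Lemma \ref{lem:ex} and Theorem \ref{thm:frame}, there are $\rho$ and $C$ such that
\begin{equation}\label{eq:stab}
\M_k(B(p_j,\rho))\le C\quad\text{for large }j.
\end{equation}
Taking $X_j=X$ proves the first case of Theorem \ref{thm:main}.

Suppose Theorem \ref{thm:unif} fails.
Then there is a sequence $(X_j,p_j)$ satisfying its hypothesis with $\M_k(B(p_j,1))\to\infty$.
A subsequence converges without collapsing to some $(X,p)$.
By volume convergence and the Bishop--Gromov inequality, $\vol\Sigma_x>\frac12\vol S^{n-1}$ for all $x\in\bar B(p,1)$.
By the Bishop inequality, $\Sigma_x$ is not contained in a ball of radius $\pi/2$.
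So all these points are inessential.
Apply \eqref{eq:stab} at each of them and take a finite cover of $\bar B(p,1)$.
This bounds $\M_k(B(p_j,1))$, a contradiction.
\end{proof}

\section{Isolated essential singular points}\label{sec:ess}

Near an essential singular point a single frame need not exist.
We use instead frames on sectors, whose constants stay bounded as the sector approaches its vertex.
For $x\ne o$ let $\hat x\in\Sigma_o$ be the direction of a shortest path from $o$ to $x$.
The ambiguity in this choice tends to zero as $x\to o$.

\begin{prop}\label{prop:sec}
Suppose $\zeta\in\Sigma_o$ is an inessential point of $T_o$.
Then there are $R',\sigma'>0$ such that
\[\M_k\bigl(\{x:0<|ox|<R',\ |\hat x\zeta|<\sigma'\}\bigr)<\infty.\]
\end{prop}

The second case of Theorem \ref{thm:main} follows by covering the space of directions by finitely many such balls, since a single point has finite $\M_k$.

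\begin{proof}
\textit{Step 1: the sources.}
For a point $a$ joined to $o$ by a unique shortest path, the blow-up at $o$ of $|a\cdot|-|ao|$ is $-\langle\hat a,\cdot\rangle$.
The blow-up of $|o\cdot|$ is $|\cdot|$.
The tangent cone of $T_o$ at $\zeta$ splits off the radial unit vector $\mathbf e$.
At $\zeta$, the differentials of $|\cdot|$ and $-\langle\zeta,\cdot\rangle$ are $\pm\langle\mathbf e,\cdot\rangle$.
If $\xi\in\Sigma_o$ is joined to $\zeta$ by a unique path, of length $s\in(0,\pi)$ and direction $\xi'$, then the differential of $-\langle\xi,\cdot\rangle$ is
\[-\cos s\,\langle\mathbf e,\cdot\rangle-\sin s\,\langle\xi',\cdot\rangle.\]
Such directions $\xi'$ are dense in $\Sigma_\zeta(\Sigma_o)$, and the directions $\hat a$ are dense in $\Sigma_o$.
So we can choose $a_1,\dots,a_m$, with $\hat a_1$ close to $\zeta$, such that finitely many nonnegative combinations of these blow-ups satisfy (b) of Lemma \ref{lem:ex} at $\zeta$.
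We include among the $a_l$ a family satisfying \eqref{eq:net} near $o$.

To meet the genericity assumption we will move $o,a_l$ to nearby points $o',a_l'$.
Put
\[r=|o'\cdot|,\qquad u_l=|a_l'\cdot|-|a_l'o'|,\]
and denote by $\bar u_l=-\langle\hat a_l,\cdot\rangle$ the blow-ups.
We only consider points $x$ for which the displacements of the sources are at most $\kappa|ox|$, with $\kappa$ small.
Then $u_l(x)/r(x)-\bar u_l(\hat x)$ tends to zero uniformly as $|ox|,\kappa\to0$.

Let $x_j\to o$, $\hat x_j\to\zeta$ and $\kappa\to0$.
Apply Lemma \ref{lem:ex} to $(|ox_j|^{-1}X,x_j)\to(T_o,\zeta)$, using $r$, the $u_l$ and the above combinations, rescaled and normalized.
Each $df_i$ is a bounded nonnegative combination of $dr$ and the $du_l$.
Arguing by contradiction, we obtain $c>0$ such that
\begin{equation}\label{eq:span}
\min\{dr(v),du_1(v),\dots,du_m(v)\}\le-c|v|
\end{equation}
at all good $x$ with $|ox|$, $|\hat x\zeta|$ and $\kappa$ sufficiently small.

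Passing to the limit in the frames, we obtain two more facts.
By \eqref{eq:bil}, the map $(|\cdot|,\bar u_1,\dots,\bar u_m)$ is bi-Lipschitz near $\zeta$.
Also $\zeta$ is a local maximizer of a positive combination of the limit components.
Hence there is $\ell=\lambda_0r+\sum\lambda_lu_l$, with all coefficients $\ge1$, whose blow-up $\bar\ell$ has nonpositive differential at $\zeta$.
By homogeneity $\bar\ell(\zeta)=0$.
Thus, for $\xi\in\Sigma_o$ near $\zeta$,
\begin{equation}\label{eq:lim}
\bar\ell(\xi)\le C|\xi\zeta|^2,\qquad\sum_l(\bar u_l(\xi)-\bar u_l(\zeta))^2\ge c|\xi\zeta|^2.
\end{equation}

\textit{Step 2: a sign condition.}
At a good point put $\alpha_l=du_l-(u_l/r)\,dr$.
The function $u_l$ vanishes at $o'$ and is uniformly semiconcave along the shortest path from $o'$.
Hence $\alpha_l(\nabla r)\le Cr$ for every $l$.
Write a unit vector as $v=a\nabla r+v^\perp$, and change its sign so that $a\ge0$.
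By \eqref{eq:span}, some $l$ has $du_l(v^\perp)\le-c|v^\perp|$.
Then $\alpha_l(v)\le-c|v^\perp|+Cr$, and so
\begin{equation}\label{eq:sign}
1-dr(v)^2\le C\sum_l\alpha_l(v)^2+Cr^2.
\end{equation}
By Lemma \ref{lem:good}, this also holds almost everywhere along shortest paths.

\textit{Step 3: concave functions.}
Put $c_l=\bar u_l(\zeta)$, $s_l=u_l/r-c_l$, and
\[H=\ell-\Lambda r\sum_ls_l^2,\qquad h=\sum_l(u_l-\Lambda'u_l^2).\]
We work where $\Lambda\sum|s_l|$ is small and $\Lambda'r\le1/2$.
There the partial derivatives of $H$ and $h$ with respect to $r$ and $u_l$ lie in $[0,C]$, with $C$ independent of $\Lambda$ and $\Lambda'$.
The Hessian of $(u_l-c_lr)^2/r$ in the variables $(r,u_l)$ is $2\alpha_l^2/r$.
Along a shortest path, $u_l''\le C$ and $r''\le(1-r'^2)/r+1$.
So \eqref{eq:sign} and \eqref{eq:net} give
\begin{equation}\label{eq:H}
H''\le\frac{C-c\Lambda}{r}\,(1-r'^2)+C\Lambda,\qquad h''\le C-c\Lambda'.
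\end{equation}

We now fix the constants in order.
Choose $\epsilon$ so small that
\[f_0=r+\epsilon(H+h),\qquad f_l=u_l+\epsilon(H+h)\quad(1\le l\le m)\]
satisfy \eqref{eq:span} with $c/2$, and that $-3r/2\le f_1\le-r/2$ on a small sector about $\zeta$.
Choose $\Lambda$ so large that $c\Lambda-C\ge1+1/\epsilon$ in \eqref{eq:H}, and that the blow-up of $H$ is at most $-|\xi\zeta|^2$ for $\xi\in\Sigma_o$ near $\zeta$.
The latter is possible by \eqref{eq:lim}.
Choose $\sigma>0$ so small that, for small $|ox|$ and $\kappa$, all the above conditions hold on the sector $|\hat x\zeta|<\sigma$.
Put $\mu=\sigma^2/8$ and
\[F=H+\mu r+\epsilon'h,\]
where $\epsilon'>0$ is so small that $|\epsilon'h|\le\mu r/10$.
By \eqref{eq:H}, we can choose $\Lambda'$ so that $f_l''\le-1$ for $0\le l\le m$ and $F''\le0$.
Finally choose $\sigma'$, and then $R$ and $\kappa$, so small that for $|ox|<R$,
\begin{equation}\label{eq:F}
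F(x)<0\ \text{ if }\ \sigma/2\le|\hat x\zeta|<\sigma,\qquad F(x)>\mu r/2\ \text{ if }\ |\hat x\zeta|\le10\sigma'.
\end{equation}

\textit{Step 4: the domain.}
Let $t>0$ be small.
By (P1), move the sources by less than $\kappa t$ so that $\HH^k$-almost every point of $S^k$ is generic.
Choose $C_1$, independent of $t$, such that $F<C_1t$ on the part of the sector where $t<|ox|\le2t$.
Consider the set
\[\{x:t<|ox|<R,\ |\hat x\zeta|<\sigma,\ F(x)\ge C_1t,\ f_1(x)\ge-R/4\}.\]
By \eqref{eq:F} and the bounds on $f_1$, it stays away from the boundary of the truncated sector.
It is therefore compact, and it is locally convex because $F$ and $f_1$ are concave.

For some $C_2$ independent of $t$, its two defining inequalities are strict at all $x$ with $C_2t/2\le|ox|\le R/8$ and $|\hat x\zeta|\le10\sigma'$.
Put
\[U_t=\{x:C_2t\le|ox|\le R/8,\ |\hat x\zeta|<\sigma'\}.\]
This set lies in one component $\Omega$.
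Indeed, follow shortest paths toward $o$ down to the distance $C_2t$, and join the resulting points by shortest paths.
By concavity, the two inequalities are strict on a dense subset of $\Omega$, so $\Omega$ has dense interior.

Thus $(f_0,\dots,f_m)$ is a frame on $\Omega$ with a constant independent of $t$, and $U_t\subset\Int\Omega$.
Theorem \ref{thm:frame} gives $\M_k(U_t)\le C$.
Letting $t\to0$ proves the proposition with $R'=R/8$, and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab}
M. Abreu, K\"ahler geometry of toric varieties and extremal metrics, Internat. J. Math. 9 (1998), 641--651.

\bibitem{BGP}
Yu. Burago, M. Gromov, and G. Perelman, A.D. Alexandrov spaces with curvature bounded below, Russian Math. Surveys 47 (1992), no. 2, 1--58.

\bibitem{F}
T. Fujioka, Collapsing to Alexandrov spaces with isolated mild singularities, arXiv:2108.11030.

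\bibitem{GP}
K. Grove and P. Petersen, A radius sphere theorem, Invent. Math. 112 (1993), 577--583.

\bibitem{JL}
Y. Jiang and N. Li, Curvature integral, volume ratio, bi-Lipschitz for spaces with curvature bounded below, arXiv:2609.29982.

\bibitem{Ka}
V. Kapovitch, Perelman's stability theorem, Surveys in Differential Geometry XI, Int. Press, 2007, 103--136.

\bibitem{LP}
N. Lebedeva and A. Petrunin, Curvature tensor of smoothable Alexandrov spaces, arXiv:2202.13420.

\bibitem{Li1}
N. Li, Quantitative estimates on the $C^2$-singular sets in Alexandrov spaces, arXiv:2306.03382.

\bibitem{Li2}
N. Li, Bounding curvature measure on manifolds with singularities, arXiv:2606.08887.

\bibitem{LN}
N. Li and A. Naber, Quantitative estimates on the singular sets of Alexandrov spaces, Peking Math. J. 3 (2020), 203--234; arXiv:1912.03615.

\bibitem{OS}
Y. Otsu and T. Shioya, The Riemannian structure of Alexandrov spaces, J. Differential Geom. 39 (1994), 629--658.

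\bibitem{Per}
G. Perelman, Elements of Morse theory on Aleksandrov spaces, St. Petersburg Math. J. 5 (1994), 205--213.

\bibitem{Pet:sem}
A. Petrunin, Semiconcave functions in Alexandrov's geometry, Surveys in Differential Geometry XI, Int. Press, 2007, 137--201.

\bibitem{Pet:int}
A. Petrunin, An upper bound for the curvature integral, St. Petersburg Math. J. 20 (2009), 255--265.

\bibitem{SY}
T. Shioya and T. Yamaguchi, Collapsing three-manifolds under a lower curvature bound, J. Differential Geom. 56 (2000), 1--66.

\bibitem{St}
K.-T. Sturm, Metric spaces of lower bounded curvature, Exposition. Math. 17 (1999), 35--47.

\end{thebibliography}
\end{document}
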